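\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{shuffle}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tr}{^{\top}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Elementary geometry of signature determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second signature of a path is a square matrix of iterated integrals. Colmenarejo, Galuppi and Micha\l{}ek proved that its determinant is, up to a constant, the square of the signed volume of the path. Their proof and the later ones rely on Pfaffians or on invariant theory.

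We give a short proof that uses only the basic properties of determinants. Sliding a vertex of a piecewise linear path parallel to the chord through its neighbours changes neither side of the identity, and such slides lower the dimension by one. We also give a short, computer-free proof of the theorem of the same authors on the projective normality of the rough Veronese variety.
\end{abstract}

\section{Introduction}

Let $X\colon[0,1]\to\R^d$ be a piecewise smooth path. Following Chen \cite{Chen}, to each word $i_1\dots i_k$ in the letters $1,\dots,d$ one attaches the number
\[
\langle\sigma(X),i_1\dots i_k\rangle:=\int_{0<t_1<\dots<t_k<1}\dot X_{i_1}(t_1)\cdots\dot X_{i_k}(t_k)\,dt_1\dots dt_k,
\]
and this pairing extends to linear combinations of words. The words of length $k$ give the entries of a tensor $\sigma^{(k)}(X)$, the \emph{$k$-th signature} of $X$. In particular, $\sigma^{(2)}(X)$ is a $d\times d$ matrix.

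While studying the varieties parametrized by these tensors, Colmenarejo, Galuppi and Micha\l{}ek found a formula for the determinant of this matrix \cite[Section 3.3]{CGM}. Suppose that $X$ is \emph{axis-parallel}, that is, piecewise linear with steps $a_1e_{\nu_1},\dots,a_ne_{\nu_n}$, where $e_1,\dots,e_d$ is the standard basis. Their theorem states that
\begin{equation}\label{eq:CGM}
2^d\det\sigma^{(2)}(X)=\Big(\sum\sgn(\nu_{i_1},\dots,\nu_{i_d})\,a_{i_1}\cdots a_{i_d}\Big)^2,
\end{equation}
where the sum runs over all $i_1<\dots<i_d$ such that $(\nu_{i_1},\dots,\nu_{i_d})$ is a permutation of $(1,\dots,d)$.

Our main purpose is a simple proof of \eqref{eq:CGM}. The idea is to allow steps in all directions, which leaves room to deform the path. In Section \ref{sec:PL} we proceed as follows:
\begin{itemize}
\item We describe a move on two consecutive steps that preserves both sides of the identity -- Lemma \ref{lem:slide}.
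\item We use it to prove the identity for all piecewise linear paths, by induction on $d$ -- Theorem \ref{thm:main}.
\item We recover the two consequences drawn in \cite{CGM}, for arbitrary paths and for the shuffle algebra -- Corollaries \ref{cor:paths} and \ref{cor:shuffle}.
\end{itemize}
Section \ref{sec:veronese} is independent of the rest. It treats the other theorem of \cite{CGM}, on the normality of the rough Veronese variety.

\subsection{Earlier proofs}

The original argument \cite[Appendix A]{CGM} compares coefficients. It reduces, by cancellations among directed graphs, to paths that use each direction twice, and ends with a recursion for Pfaffians. In \cite{CDS}, Colmenarejo, Diehl and Sorea give a second proof inside the shuffle algebra, based on Andr\'eief's identity, half-shuffles and invariant theory.

The identity also appears in enumerative combinatorics. In matrix form, Theorem \ref{thm:main} is Byun's formula for the squared sum of maximal minors \cite{Byun}. Byun derives it from the Pfaffian formula of Okada \cite{Okada}, the discrete counterpart of de Bruijn's formula \cite{deBruijn}. A generalization, again proved with Pfaffians, is given in \cite{CEF}. This route is the shortest earlier one that we know, and it has three ingredients: the expression of the sum of minors as a Pfaffian, the identity $\det=\mathrm{Pf}^2$, and the evaluation of the determinant of a skew-symmetric matrix plus a matrix of rank one. The first and the third depend on the parity of $d$. The proof below needs none of the three and makes no distinction of parity.

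Our tools are old. The move is the one in Euclid's \emph{Elements}, Proposition I.37, classically used to turn a polygon into a triangle of the same area. Checking a determinantal identity by its invariance under elementary operations is a standard method; see for instance \cite{Schwartz} for the Cauchy--Binet formula. The expression for the signature matrix of a piecewise linear path, and its behaviour under linear maps, can be found in \cite{AFS}. Our contribution is the observation that Euclid's move suffices to prove \eqref{eq:CGM} in every dimension.

\section{Piecewise linear paths}\label{sec:PL}

\subsection{Preliminaries}

We first write both sides of \eqref{eq:CGM} in terms of the steps of the path. All vectors are columns, and empty sums are zero.

\begin{definition}
For a sequence $v=(v_1,\dots,v_n)$ of vectors in $\R^d$, set
\[
S(v):=\sum_i v_iv_i\tr+2\sum_{i<j}v_iv_j\tr,
\qquad
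P(v):=\sum_{i_1<\dots<i_d}\det(v_{i_1},\dots,v_{i_d}).
\]
\end{definition}

Let $X$ be the piecewise linear path with steps $v_1,\dots,v_n$, parametrized so that $\dot X=nv_i$ on the $i$-th of $n$ equal subintervals of $[0,1]$. The region $0<t_1<t_2<1$ consists of a square of area $1/n^2$ for each pair $i<j$ and a triangle of area $1/(2n^2)$ for each $i$. Hence
\begin{equation}\label{eq:S}
2\sigma^{(2)}(X)=S(v).
\end{equation}
If $v_i=a_ie_{\nu_i}$ for all $i$, then $P(v)$ is exactly the sum in \eqref{eq:CGM}. So \eqref{eq:CGM} is a special case of the identity $\det S(v)=P(v)^2$.

\subsection{Determinant of piecewise linear signatures}

\begin{definition}
Let $x,y$ be two consecutive steps of $v$ and let $z=x+y$. The \emph{slide} with parameter $t\in\R$ replaces $(x,y)$ by $(x-tz,\,y+tz)$ and keeps all other steps.
\end{definition}

Thus the vertex between the two steps moves parallel to the chord $z$. In the picture it moves until the first step is horizontal.
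\[
\begin{tikzpicture}[>=stealth]
\draw[gray] (-0.7,0) -- (5,0);
\draw[dotted,thick] (0,0) -- node[above left] {$z$} (4,2);
\draw[thick] (0,0) -- node[above,pos=0.62] {$x$} (3.5,1) -- node[right] {$y$} (4,2);
\draw[very thick,dashed] (0,0) -- (1.5,0) -- (4,2);
\draw[dotted,thick,->] (3.5,1) -- (1.7,0.1);
\fill (0,0) circle (0.06); \fill (3.5,1) circle (0.06);
\fill (4,2) circle (0.06); \fill (1.5,0) circle (0.06);
\end{tikzpicture}
\]

\begin{lemma}\label{lem:slide}
A slide changes neither $S(v)$ nor $P(v)$.
\end{lemma}
\begin{proof}
In $S(v)$, the terms that pair $x$ or $y$ with another given step $w$ add up to $2wz\tr$ or to $2zw\tr$. The remaining terms that involve $x$ or $y$ add up to
\[
xx\tr+2xy\tr+yy\tr=zz\tr+xz\tr-zx\tr.
\]
In $P(v)$, since the two steps are consecutive, the terms that contain exactly one of them come in pairs
\[
\det(\dots,x,\dots)+\det(\dots,y,\dots)=\det(\dots,z,\dots),
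\]
and those that contain both have the form $\det(\dots,x,y,\dots)=\det(\dots,x,z,\dots)$. None of these expressions changes when $z$ is kept fixed and $x$ is replaced by $x-tz$.
\end{proof}

\begin{theorem}\label{thm:main}
For all $d\ge1$, $n\ge0$ and $v_1,\dots,v_n\in\R^d$, we have
\[
\det S(v)=P(v)^2.
\]
In particular, \eqref{eq:CGM} holds.
\end{theorem}
\begin{proof}
We use induction on $d$. If $d=1$, both sides equal $(v_1+\dots+v_n)^2$, and if $n=0$, both vanish. Let $d\ge2$ and $n\ge1$. Call the last coordinate of a vector its \emph{height}, and let $h_i$ be the height of $v_1+\dots+v_i$. Both sides are continuous in $v$, so we may assume that $h_1,\dots,h_n$ are nonzero.

For $i=1,\dots,n-1$ in turn, slide the steps in positions $i$ and $i+1$ with parameter $h_i/h_{i+1}$. This changes their heights from $(h_i,\,h_{i+1}-h_i)$ to $(0,\,h_{i+1})$. By Lemma \ref{lem:slide}, we may therefore assume that the steps $u=(v_1,\dots,v_{n-1})$ lie in the hyperplane $\R^{d-1}$ of height zero, and that $v_n$ has height $c\neq0$.

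The linear map $g$ that fixes this hyperplane pointwise and sends $v_n$ to $ce_d$ has determinant $1$. Applying it to all the steps preserves $P(v)$ and replaces $S(v)$ by $gS(v)g\tr$, so we may also assume that $v_n=ce_d$. Now, with $S(u)$ and $P(u)$ computed in $\R^{d-1}$, the definitions give
\[
S(v)=\begin{pmatrix}S(u)&*\\0&c^2\end{pmatrix}
\qquad\text{and}\qquad
P(v)=c\,P(u).
\]
By induction, $\det S(v)=c^2\det S(u)=c^2P(u)^2=P(v)^2$.
\end{proof}

Since \eqref{eq:CGM} holds for all real $a_1,\dots,a_n$, it is an identity of polynomials, as stated in \cite{CGM}.

\begin{example}
Let $v=(a_1e_1,\,a_2e_2,\,a_3e_1)$ in $\R^2$, with $a_2\ne0$. The first step is already horizontal. Sliding the last two with parameter $1$ gives $(a_1e_1,\,-a_3e_1,\,2a_3e_1+a_2e_2)$, which in general is no longer axis-parallel. Here $u=(a_1,-a_3)$ and $c=a_2$, and indeed
\[
\det S(v)=\det\begin{pmatrix}(a_1+a_3)^2&2a_1a_2\\2a_2a_3&a_2^2\end{pmatrix}=a_2^2(a_1-a_3)^2.
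\]
\end{example}

\subsection{Arbitrary paths and the shuffle algebra}

Let $\inv_d:=\sum_\rho\sgn(\rho)\,\rho(1)\dots\rho(d)$, a signed sum of words indexed by the permutations $\rho$ of $\{1,\dots,d\}$. Up to normalization, the \emph{signed volume} of a path $X$ is
\begin{equation}\label{eq:vol}
\langle\sigma(X),\inv_d\rangle=\int_{0<t_1<\dots<t_d<1}\det\big(\dot X(t_1),\dots,\dot X(t_d)\big)\,dt_1\dots dt_d.
\end{equation}

\begin{corollary}\label{cor:paths}
Every piecewise smooth path $X$ in $\R^d$ satisfies
\[
2^d\det\sigma^{(2)}(X)=\langle\sigma(X),\inv_d\rangle^2.
\]
\end{corollary}
\begin{proof}
If $X$ is piecewise linear with steps $v$, the integrand in \eqref{eq:vol} vanishes when two of the $t_j$ lie in the same subinterval. So the integral equals $P(v)$, and the claim follows from \eqref{eq:S} and Theorem \ref{thm:main}. In general, each iterated integral depends continuously on $\dot X\in L^1([0,1],\R^d)$, and step functions on equal subintervals are dense in this space.
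\end{proof}

The \emph{shuffle product} $w\shuffle w'$ of two words is the sum of all the ways to interleave them while keeping the order within each. It makes the span of all words a commutative algebra, and the classical shuffle identity \cite{Ree} says that
\[
\langle\sigma(X),w\shuffle w'\rangle=\langle\sigma(X),w\rangle\,\langle\sigma(X),w'\rangle.
\]

\begin{corollary}\label{cor:shuffle}
Let $A$ be the $d\times d$ matrix whose $(i,j)$ entry is the word $ij$. Its determinant in the shuffle algebra satisfies $2^d\det_{\shuffle}(A)=\inv_d\shuffle\inv_d$.
\end{corollary}
\begin{proof}
The difference $F$ of the two sides is a combination of words of length $2d$. By the shuffle identity and Corollary \ref{cor:paths}, $\langle\sigma(X),F\rangle=0$ for every piecewise smooth $X$. Given a word $\nu=\nu_1\dots\nu_{2d}$, let $X$ have steps $a_1e_{\nu_1},\dots,a_{2d}e_{\nu_{2d}}$. In an iterated integral of length $2d$, the monomial $a_1\cdots a_{2d}$ can only come from the region where each $t_j$ lies in the $j$-th subinterval. Hence its coefficient in $\langle\sigma(X),F\rangle$ is the coefficient of $\nu$ in $F$, which must then be zero.
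\end{proof}

\section{Normality of $\RR_{d,k,m}$}\label{sec:veronese}

The rough Veronese variety $\RR_{d,k,m}$ is the complex projective variety parametrized by the order $k$ part of $\exp(L)$, where $L$ is a Lie polynomial of degree at most $m$ in $d$ letters. We use the same description of it that serves as the starting point in \cite{CGM}. Let $B$ be the polynomial ring over $\C$ with one variable for each Lyndon word of length at most $m$, graded by giving each variable the length of its word as weight. By \cite[Proposition 19]{Galuppi}, the homogeneous coordinate ring of $\RR_{d,k,m}$ is isomorphic to the subalgebra $\C[B_k]$ generated by the monomials of weighted degree $k$.

In \cite[Section 2.3]{CGM} this ring is shown to be normal whenever $\lcm(1,\dots,m)$ divides $k$. That proof uses estimates for the prime counting function, the normality of large dilations of a polytope, and computer checks for $m\le6$ and $m=10$. We replace all three by a standard pigeonhole fact: among any $j$ integers, some nonempty subcollection has sum divisible by $j$. Indeed, two of the $j+1$ partial sums, counting the empty one, agree modulo $j$. The corresponding statement on Veronese subalgebras of arbitrary graded algebras appears in \cite{Nguyen}, and we claim no priority for the next lemma or its method.

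\begin{lemma}\label{lem:split}
Let $l=\lcm(1,\dots,m)$. Every finite multiset of numbers from $\{1,\dots,m\}$ with sum at least $2l$ has a submultiset with sum $l$.
\end{lemma}
\begin{proof}
First, some $j\in\{1,\dots,m\}$ occurs at least $m-1$ times. This is clear for $m\le2$. For $m\ge3$, the sum would otherwise be at most $(m-2)m(m+1)/2$. This equals $6<2l$ for $m=3$, and for $m\ge4$ it is smaller than
\[
m(m-1)(m-2)\le2\lcm(m,m-1,m-2)\le2l.
\]

Set aside $m-1$ copies of $j$. From the other elements choose a submultiset $T$, possibly empty, whose sum $\tau$ is divisible by $j$, is at most $l$, and is as large as possible. Note that $j$ divides $l-\tau$. If $l-\tau\le(m-1)j$, we complete $T$ with the copies set aside and we are done.

Suppose instead that $l-\tau\ge mj$. The elements that are neither in $T$ nor set aside have sum at least $2l-\tau-(m-1)j>l\ge mj$, so there are at least $j$ of them. Among $j$ of them we find a nonempty subcollection whose sum is divisible by $j$, and this sum is at most $mj$. Adding it to $T$ contradicts the maximality of $\tau$.
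\end{proof}

\begin{theorem}
If each of $1,\dots,m$ divides $k$, then $\RR_{d,k,m}$ is projectively normal.
\end{theorem}
\begin{proof}
Consider a monomial of weighted degree $sk$ and the multiset of the weights of its variables, counted with multiplicity. Since $l$ divides $k$, repeated use of Lemma \ref{lem:split} factors it into monomials of weighted degree $l$. Grouping these $k/l$ at a time, we get $s$ monomials of weighted degree $k$. Thus $\C[B_k]=\bigoplus_{s\ge0}B_{sk}$. This is the ring of invariants for the action of the $k$-th roots of unity in which $\zeta$ multiplies $B_i$ by $\zeta^i$. It is normal: an element of its fraction field that is integral over it is invariant, and lies in $B$ because $B$ is normal.
\end{proof}

\end{document}
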